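\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ProofEnd}{\hfill$\square$\medbreak}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{titlepage}
\begin{center}
{\huge\bf Half-Spaces and Loops to Infinity\\[2ex]
on a Complete Manifold with\\[2ex]
Nonnegative Ricci Curvature}\\[9ex]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\end{titlepage}

Let $M^n$ be a connected, complete, noncompact Riemannian manifold. When its sectional curvature is nonnegative, the Soul Theorem of Cheeger and Gromoll (1972) reduces its topology to that of a compact submanifold \cite{ChGl2}. Much less is true when only $\Ric\ge 0$. Even the finite generation of the fundamental group, conjectured by Milnor \cite{Mi}, fails in the examples of Bru\`e, Naber and Semola \cite{BrNaSe}.

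In 1999 Sormani found a restriction which holds with no further hypotheses \cite{So}. Informally, $M$ has the {\em loops to infinity property} if no compact set traps a homotopy class of loops [Defn~\ref{loops}]. She proved that positive Ricci curvature implies this property. She also proved that a manifold with $\Ric\ge0$ which lacks it has a split double cover and is a flat normal bundle over a compact totally geodesic submanifold.

Shen and Sormani applied this to $H_{n-1}(M)$ \cite{ShSo}. Carron and Pedon gave a shorter approach to that application using two-ended double covers, but it does not treat loops \cite{CaPe}. Lim adapted Sormani's argument to Bakry--\'Emery curvature \cite{Lim}, and Mondino and Wei extended the splitting of the universal cover to RCD spaces \cite{MoWei}. We know of no published proof of the full theorem other than Sormani's and its adaptations.

Here we give a simpler proof [Cor~\ref{positive}, Thm~\ref{double}]. A single line in the universal cover provides a coordinate $f$, and the preimage of the trapping set separates the half-spaces $\{f>R\}$ and $\{f<-R\}$. A tilted translate of one of them would overlap both and connect them. It follows that every deck transform sends $f$ to $\pm f$, and the double cover and the bundle can be read off from this.

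Several parts of the original proof are no longer needed. We do not use the maximal Euclidean factor of the universal cover or the decomposition of isometries along it. We do not construct a second line in the double cover. Nor do we extend the ray backwards to locate an invariant level set of its Busemann function.

We do keep some of Sormani's ideas. The construction of the line from translated minimal loops is hers, and is modeled on an argument in \cite{ChGl1}. Theorem~\ref{reversal} is her Proposition~9, normalized and supplemented by a formula that sharpens her Lemma~14. Like her proof, ours compares the lengths of these loops with twice their distance from the base point. She also saw that a tilting deck transform gives a detour around the compact set. All results of \cite{So} that we use are proved below. The only curvature theorem quoted in the proof is the Splitting Theorem.

Section~1 contains the statements. Section~2 produces the coordinate $f$, and Section~3 gives the half-space argument, which completes the proof of the main theorem. Section~4 contains two complements: Sormani's theorem on souls of higher codimension, and an extension of the main theorem to metric spaces.

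\section{Statements}

Geodesics have unit speed, except that constant loops count as geodesic loops. A {\em ray} is a minimizing geodesic defined on $[0,\infty)$, and a {\em line} is one defined on $\RR$. The Busemann function of a ray $c$ is the monotone limit
$$
b_c(x)=\lim_{t\to\infty}\big(t-d(x,c(t))\big)=\sup_{t\ge0}\big(t-d(x,c(t))\big).
$$

Fix $x_0\in M$ and a point $p$ over it in the universal cover $\pi:\tM\to M$. The group $G=\pi_1(M,x_0)$ acts on $\tM$ by deck transforms. A ray $\gamma$ from $x_0$ lifts to a ray $\tg$ from $p$. A loop based at $\gamma(r)$ {\em represents $g\in G$ along $\gamma$} if it lifts to a path from $\tg(r)$ to $g\tg(r)$. This says that moving its base point back along $\gamma$ gives the class $g$.

\begin{definition}\label{loops}{\em
An element $g\in G$ has {\em (geodesic) loops to infinity along $\gamma$} if the complement of every compact set contains a (geodesic) loop representing $g$ along $\gamma$. When this holds for all $x_0$, $\gamma$ and $g$, we say $M$ has the {\em (geodesic) loops to infinity property}.}
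\end{definition}

\begin{definition}{\em
Suppose $\tM=N\times\RR^k$ isometrically, and $G$ acts by isometries on the first factor and by orthogonal linear maps on the second. Then $S=(N\times\{0\})/G$ is totally geodesic, and we call $M$ a {\em flat normal bundle} over $S$.}
\end{definition}

\begin{example}{\em
These two flat manifolds from \cite{So} illustrate the proof. In each, $\tg$ is the positive $x$-axis. The M\"obius strip is the quotient of $\RR^2$ by $g(x,y)=(-x,y+1)$. The half-planes $\{x>R\}$ and $\{x<-R\}$ can only be joined across the core circle, so $g$ has no loops to infinity.

Now divide $\RR^3$ by $h(x,y,z)=(-y,x,z+1)$ and let $g=h^2$. Again $g$ reverses $x$, and it has no geodesic loops to infinity. But $h\{x>R\}=\{y>R\}$ overlaps both $\{x>R\}$ and $\{x<-R\}$, so $g$ does have loops to infinity.}
\end{example}

We use the following result of Cheeger and Gromoll \cite{ChGl1}.

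\medskip
\noindent{\bf Splitting Theorem:} {\em If $\ell$ is a line in a complete manifold with $\Ric\ge0$, then the manifold is isometric to a product $N\times\RR$ in such a way that $\ell(t)=(y_0,t)$ for some $y_0\in N$.}
\medskip

From now on $M$ has $\Ric\ge0$. Our first theorem is proved in Section~2.

\begin{theorem}[Reversal Theorem]\label{reversal}
Suppose $g$ does not have geodesic loops to infinity along $\gamma$. Then there is an isometric splitting $\tM=N\times\RR$, with last coordinate $f$, and there are $y_0\in N$ and $s_\gamma\in\RR$ such that
\begin{equation}\label{flip}
\tg(t)=(y_0,s_\gamma+t)\qquad\text{and}\qquad f\circ g=-f.
\end{equation}
Moreover, for every $x\in\tM$,
\begin{equation}\label{buse}
b_\gamma(\pi(x))+s_\gamma=\sup_{h\in G}|f(hx)|.
\end{equation}
\end{theorem}

\begin{corollary}\label{positive}
If $\Ric>0$ at some point, then $M$ has the geodesic loops to infinity property. In general, for each $g$ and $\gamma$, at least one of $g$ and $g^2$ has geodesic loops to infinity along $\gamma$.
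\end{corollary}

The main theorem is proved in Section~3.

\begin{theorem}[Double Cover Theorem]\label{double}
Suppose $g$ does not have loops to infinity along $\gamma$, and let $f$ be as in Theorem~\ref{reversal}.
\begin{enumerate}
\item[(i)] Every $h\in G$ satisfies $f\circ h=\pm f$. Thus $h_*$ preserves or reverses the parallel field $\nabla f$ which extends $\tg'$.
\item[(ii)] $M$ has a double cover which splits isometrically, and $\gamma$ lifts to half of a line in this cover.
\item[(iii)] The minimum of $b_\gamma$ is $-s_\gamma$. The set $S=b_\gamma^{-1}(-s_\gamma)$ is a compact totally geodesic hypersurface, and $M$ is a flat normal bundle over $S$.
\end{enumerate}
\end{theorem}

The last statement, proved in Section~4, is not needed for the others.

\begin{theorem}\label{soul}
Suppose some $g\in G$ has geodesic loops to infinity along no ray from $x_0$. Then $\min b_\gamma=-s_\gamma$ for each such ray, and $M$ is a flat normal bundle over the compact totally geodesic submanifold $S=\bigcap_\gamma b_\gamma^{-1}(-s_\gamma)$.
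\end{theorem}

Together these give Theorems~8, 11 and~12, Proposition~9 and Corollary~10 of \cite{So}, in the numbering of the arXiv version.

\section{Proof of the Reversal Theorem}

A {\em height function} is the last coordinate of an isometric splitting $\tM=N\times\RR$. Equivalently, it is a function whose gradient is a parallel unit field. Changing its sign, adding a constant, or composing it with an isometry gives another height function.

A height function $f$ is affine along each geodesic $c$. We write
$$
\partial_cf=f(c(1))-f(c(0))\in[-1,1]
$$
for its {\em slope}. By the Splitting Theorem, every line in $\tM$ has a height function with slope $1$ along it. We need three elementary facts.

\begin{lemma}\label{height}
Let $f$ and $u$ be height functions.
\begin{enumerate}
\item[(a)] If $\partial_cf=1$ for a ray $c$, then $c(t)=(y_0,s+t)$ in the splitting given by $f$, and $b_c=f-s$.
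\item[(b)] The half-space $\{f>R\}$ is path connected. It meets $\{u>R\}$ unless $f+u$ is constant.
\item[(c)] Any sequence of height functions vanishing at $p$ has a subsequence converging pointwise to a height function.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
(a) Slope $1$ forces the $N$-component of $c$ to be constant. At the point $(y,\tau)$ we then have $t-\sqrt{d(y,y_0)^2+(s+t-\tau)^2}\to\tau-s$.

(b) The half-space is $N\times(R,\infty)$. If $\nabla u\ne-\nabla f$, then along the flow of $\nabla f+\nabla u$ both functions increase at the constant rate $1+\langle\nabla f,\nabla u\rangle>0$.

(c) The parallel unit fields form a sphere in a finite dimensional space.
\ProofEnd

\noindent{\bf Proof of Theorem~\ref{reversal}:}
Choose $\rho$ so that every geodesic loop representing $g$ along $\gamma$ meets the closed ball $\bar B(x_0,\rho)$. For each large integer $i$, join $g\tg(i)$ to $\tg(i)$ by a minimizing geodesic $\sigma_i$. Run backwards, it projects to such a loop. So we may parametrize it on $[-\alpha_i,\beta_i]$ and choose $h_i\in G$ with $d(h_i\sigma_i(0),p)\le\rho$. Both ends of $\sigma_i$ lie over $\gamma(i)$, which is at distance $i$ from $x_0$. Hence
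$$
\alpha_i,\ \beta_i\ \ge\ i-\rho ,
$$
and a subsequence of the $h_i\sigma_i$ converges to a line $\ell$.

Take a height function $u$ with $\partial_\ell u=1$, and set $u_i=u\circ h_i-u(h_ip)$. Then $\partial_{\sigma_i}u_i=\partial_{h_i\sigma_i}u\to1$. By Lemma~\ref{height}(c), we may assume that $u_i$ converges to a height function $f$. We compute $u_i(\tg(i))-u_i(g\tg(i))$ first along $\sigma_i$, and then along the two rays:
$$
(\alpha_i+\beta_i)\,\partial_{\sigma_i}u_i
= i\,\partial_{\tg}u_i-i\,\partial_{g\tg}u_i-u_i(gp).
$$
Dividing by $i$ and passing to the limit gives $2\le\partial_{\tg}f-\partial_{g\tg}f$. Slopes lie in $[-1,1]$, so $f$ and $-f\circ g$ both have slope $1$ along $\tg$. By Lemma~\ref{height}(a) they differ by a constant. After adding a suitable constant to $f$ we have (\ref{flip}), and also $b_{\tg}=f-s_\gamma$.

Finally, $d(\pi(x),\gamma(t))=\min_h d(hx,\tg(t))$. Exchanging two suprema,
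$$
b_\gamma(\pi(x))=\sup_{h}\,b_{\tg}(hx)=\sup_h f(hx)-s_\gamma .
$$
Since $f(ghx)=-f(hx)$, this is (\ref{buse}).
\ProofEnd

\noindent{\bf Proof of Corollary~\ref{positive}:}
A product $N\times\RR$ has a direction of zero Ricci curvature at every point, which gives the first claim. Suppose $g$ and $g^2$ both lacked geodesic loops to infinity along $\gamma$. By Lemma~\ref{height}(a), their height functions from Theorem~\ref{reversal} would have the same gradient. Then $g^2$ would both preserve and reverse this gradient.
\ProofEnd

\section{Half-Spaces and the Double Cover}

\noindent{\bf Proof of Theorem~\ref{double}:}
Let $K$ be a compact set meeting every loop which represents $g$ along $\gamma$, and put $R=s_\gamma+\max_Kb_\gamma$. By (\ref{buse}), all the half-spaces $\{\pm f\circ h>R\}$, $h\in G$, are disjoint from $\pi^{-1}(K)$. For large $r$ we have
$$
\tg(r)\in A^+=\{f>R\},\qquad g\tg(r)\in A^-=\{-f>R\}.
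$$
Since $A^+$ and $A^-$ are path connected, the choice of $K$ implies that
\begin{equation}\label{sep}
\text{every path from $A^+$ to $A^-$ meets $\pi^{-1}(K)$.}
\end{equation}

Let $h\in G$. By (\ref{sep}), the half-space $\{f\circ h>R\}$ cannot meet both $A^+$ and $A^-$. So Lemma~\ref{height}(b) gives $f\circ h=\pm f+a$ for a constant $a$. To show $a=0$ we may assume the sign is $+$, replacing $h$ by $gh$ if necessary. Then $f(h^kp)=f(p)+ka$ for all integers $k$. This is bounded by (\ref{buse}), so $a=0$, and (i) is proved.

Thus $G$ preserves $N=f^{-1}(0)$ and acts on $N\times\RR$ by
$$
h(y,t)=(hy,\varepsilon(h)t),
$$
where $\varepsilon:G\to\{\pm1\}$ is a homomorphism with $\varepsilon(g)=-1$. Its kernel $H$ gives the double cover $\tM/H=(N/H)\times\RR$, in which $\gamma$ lifts to $t\mapsto([y_0],s_\gamma+t)$. This is (ii).

The same formula exhibits $M$ as a flat normal bundle over $S=N/G$. Now (\ref{buse}) reads $b_\gamma\circ\pi=|f|-s_\gamma$, so $b_\gamma$ has minimum $-s_\gamma$, attained exactly on $S$. Each line $\{y\}\times\RR$ joins $A^+$ to $A^-$, so by (\ref{sep}) every fibre of $M\to S$ meets $K$. Hence $S$ is a continuous image of $K$, and is compact.
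\ProofEnd

\begin{note}{\em
The converse is immediate. In such a bundle, a loop on which $\varepsilon=-1$ lifts to a path from some $(y,t)$ to $(hy,-t)$. It therefore meets the compact set $S$.}
\end{note}

\section{Further Consequences}

We first treat souls of higher codimension, using the classical fact that a group of Euclidean isometries with a bounded orbit fixes the circumcenter of that orbit.

\medskip
\noindent{\bf Proof of Theorem~\ref{soul}:}
Each ray $\gamma$ from $x_0$ has a function $f_\gamma$ as in Theorem~\ref{reversal}. Let $E$ be the span of all the parallel fields $\nabla(f_\gamma\circ h)$, $h\in G$. Their commuting gradient flows give an isometric splitting $\tM=N\times E$. Since the space of fields $E$ is $G$-invariant, $G$ acts separately on the two factors.

The $f_\gamma\circ h$ are affine functions on $E$ whose gradients span $E$, and by (\ref{buse}) each is bounded on the orbit $Gp$. So this orbit has bounded projection to $E$, and $G$ fixes a point of $E$. Taking that point as the origin makes $M$ a flat normal bundle over $S=N/G$.

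Since $f_\gamma\circ g=-f_\gamma$, each $f_\gamma$ vanishes at the origin of $E$. The $f_\gamma\circ h$ are therefore linear, and the origin is their only common zero in $E$. By (\ref{buse}), $b_\gamma\ge-s_\gamma$, and $S$ is exactly the set where equality holds for all $\gamma$.

Write $p=(y,w)$. If $S$ were noncompact, it would contain a ray starting at $[y]$. Lift this ray to a geodesic $c$ in $N$ with $c(0)=y$. The projection $M\to S$ does not increase distances, so $\gamma(t)=\pi(c(t),w)$ is a ray from $x_0$. Its lift is tangent to $N$, whereas $\tg'=\nabla f_\gamma$ is tangent to $E$. This contradiction shows that $S$ is compact.
\ProofEnd

Sormani and Wei observed that the original proof of Theorem~\ref{double} relies on differentiation, and they conjectured that the theorem holds for limit spaces \cite[Conjecture 6.9]{SoWei}. Our proof uses derivatives only in Lemma~\ref{height}, where they can be avoided.

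\begin{note}{\em
Let $M$ be a noncompact proper geodesic space with a simply connected cover $\tM$ in which every line splits as in the Splitting Theorem. Then Theorems~\ref{reversal} and~\ref{double} hold, omitting the sentence about $\nabla f$ and with $N$ a geodesic space. Height functions are still affine along minimizing geodesics, and Lemma~\ref{height}(a) is unchanged. It remains to check (b) and (c).

For (b), the upward vertical lines of $f$ stay at bounded distance from each other, so $u$ has the same slope $\lambda$ on all of them. Likewise $f$ has one slope $\mu$ on those of $u$. If $\lambda$ or $\mu$ is $-1$, then $f+u$ is constant by (a). Otherwise, move up a distance $t$ along a line of $f$ and then along a line of $u$. This raises $f$ by $(1+\mu)t$ and $u$ by $(1+\lambda)t$, so the half-spaces meet.

For (c), use the Arzel\`a--Ascoli theorem to make the functions converge to a $1$-Lipschitz function $f$, and their vertical lines through $p$ converge to a line $\ell$. Then $f(\ell(t))=t$, and so
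$$
t-d(x,\ell(t))\ \le\ f(x)\ \le\ d(x,\ell(-t))-t .
$$
By (a), both bounds tend to the height function of $\ell$ as $t\to\infty$.

An $\mathrm{RCD}(0,n)$ space has a simply connected cover which is again $\mathrm{RCD}(0,n)$ \cite{MoWei,Wa}, and lines in such spaces split \cite{Gi}. So this note applies to noncompact $\mathrm{RCD}(0,n)$ spaces, and in particular to noncompact pointed limits of complete $n$-manifolds with $\Ric\ge-\delta_i$, $\delta_i\to0$.}
\end{note}

\end{document}
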